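\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\binf}{\boldsymbol{\infty}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

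\title[Counting points of the Lusztig nilpotent variety]{Counting points of the Lusztig nilpotent variety by a recursion on the socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schiffmann's formula for the number of points of the Lusztig nilpotent variety in terms of Kac polynomials. Counting semisimple submodules in two ways gives a linear recursion, and iterating the recursion produces Hua's series. The argument uses only linear algebra and applies over every finite field.
\end{abstract}

\maketitle

\section{Statement of the theorem}

\para{1.1.} Throughout, $Q=(I,H)$ is a finite quiver and vector spaces are finite-dimensional over a finite field $\F_q$. An arrow $h$ goes from $h'$ to $h''$. For $\bd,\be\in\Z^I$ put
$$\bd\cdot\be=\sum_i d_ie_i,\qquad \langle\bd,\be\rangle=\bd\cdot\be-\sum_{h\in H}d_{h'}e_{h''},\qquad (\bd,\be)=\langle\bd,\be\rangle+\langle\be,\bd\rangle .$$
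The double of $Q$ has arrow set $\Hb=H\sqcup H^*$, with the involution $h\mapsto h^*$ that reverses arrows. Let $\varepsilon(h)$ be $1$ on $H$ and $-1$ on $H^*$.

Let $V$ be an $I$-graded space of dimension $\bd\in\N^I$ and let $G_\bd=\prod_iGL(V_i)$. We write $\Lambda_\bd$ for the set of families $x=(x_h:V_{h'}\to V_{h''})_{h\in\Hb}$ that satisfy
\begin{equation}\label{E:mu}
\sum_{h\in\Hb,\ h''=i}\varepsilon(h)\,x_hx_{h^*}=0\qquad(i\in I)
\end{equation}
and are \emph{nilpotent}, meaning that all sufficiently long paths act by zero. This is the set of $\F_q$-points of the Lusztig nilpotent variety \cite{L}. (In \cite[\S1.1]{S} nilpotency is phrased with a complete graded flag. As noted there, the two conditions agree when $Q$ has no edge loops.) The series to be computed is
$$\lambda_Q(q,z)=\sum_{\bd\in\N^I}\frac{|\Lambda_\bd|}{|G_\bd|}\,q^{\langle\bd,\bd\rangle}z^\bd,\qquad z^\bd=\prod_iz_i^{d_i}.$$

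\para{1.2.} For $\bd\neq0$, the Kac polynomial $A_\bd(t)\in\Z[t]$ is characterized by the property that, for each prime power $q$, there are $A_\bd(q)$ isomorphism classes of absolutely indecomposable $\bd$-dimensional representations of $Q$ over $\F_q$ \cite{K}. For $f\in\Q(t)[[z_i]]_{i\in I}$ without constant term, let
$\Exp(f)=\exp\big(\sum_{m\geq1}\frac1m f(t^m,(z_i^m)_i)\big)$. Put
$$P_Q(t,z)=\Exp\Big(\frac{1}{1-t^{-1}}\sum_{\bd\neq0}A_\bd(t^{-1})z^\bd\Big).$$
The coefficients of $P_Q$ have poles only at $0$ and at roots of unity, so they can be evaluated at $t=q$.

\begin{theo}\label{T:main}
For every finite quiver $Q$ and every finite field $\F_q$,
$$\lambda_Q(q,z)=P_Q(q,z).$$
\end{theo}

For example, take $Q$ of type $A_2$. The coefficient of $z_1z_2$ in $P_Q(q,z)$ is $q(2q-1)/(q-1)^2$, and $\Lambda_{(1,1)}$ is the union of two lines, with $2q-1$ points.

\para{1.3.} For quivers without edge loops, Theorem~\ref{T:main} is the main theorem of Schiffmann \cite{S}. His proof passes to Lagrangian Nakajima varieties. It shows that they are pure and polynomial count, and obtains their Betti numbers by Poincar\'e duality from a theorem of Hausel \cite{Ha}. It then returns to $\Lambda_\bd$ by an inversion over framings, and ends with Hua's formula \cite{Hu}. Bozec, Schiffmann and Vasserot \cite[Thm.~1.4]{BSV} carried this strategy over to all quivers, in characteristic large with respect to $\bd$. They also treated two semi-nilpotent variants of $\Lambda_\bd$, which we do not consider. Davison \cite{D} later obtained a cohomological form of the identity from Donaldson--Thomas theory.

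Of all these ingredients we keep only Hua's formula, which concerns representations of $Q$ and does not involve $\Lambda_\bd$. The rest is replaced by one double count, Lemma~\ref{L:key}. The number of extensions of a module by a semisimple module is not determined by the dimension vectors, so the double count does not give a recursion for $\lambda_Q$ itself. However, this number depends on the module only through its dimension and that of its socle. We therefore get a closed recursion once each module is weighted by its socle. The proof occupies \S\S2.1--2.4. For completeness, \S2.5 recalls the proof of Hua's formula.

\para{1.4.} We end this section with two remarks.

\smallskip
\noindent\textit{Related arguments.} The closest argument we know is that of G\"osmann and Reineke \cite[\S2]{GR}, who build on \cite{R}. They count nilpotent representations of a quiver without relations by means of subspaces of the socle. In that setting the number of extensions is constant, and no weights are needed. The dimension count inside Lemma~\ref{L:key} is a special case of Crawley-Boevey's formula for $\Ext^1$ over a preprojective algebra \cite[Lemma~1]{CB}, and goes back to Lusztig \cite[\S12]{L}. As a $q$-series recursion, \eqref{E:rec} below is a rescaling of the fermionic recursion of \cite{FFJMM}; see also Fulman's treatment of Hua's series by a Markov chain \cite{F}. What we add is the observation that the socle-weighted counts of $\Lambda_\bd$ satisfy this recursion, with a boundary value that determines $\lambda_Q$.

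\smallskip
\noindent\textit{Kac's conjecture.} In \cite[\S1.5]{S}, Kac's conjecture on the constant term of $A_\bd$ is deduced from Theorem~\ref{T:main} and the theorem of Kashiwara and Saito \cite{KS}. With the proof below, that deduction no longer depends on Hausel's work \cite{Ha}.

\section{Proof of the theorem}

\para{2.1.} For $n\in\N$ and $\bn\in\N^I$ write $(t)_n=\prod_{j=1}^n(1-t^j)$ and $(t)_\bn=\prod_i(t)_{n_i}$. We order $\N^I$ componentwise. Hua's series is
$$R_Q(t,z)=\sum_{\tau_1\geq\tau_2\geq\cdots}\ \prod_{k\geq1}\frac{t^{\langle\tau_k,\tau_k\rangle}z^{\tau_k}}{(t)_{\tau_k-\tau_{k+1}}},$$
the sum being over weakly decreasing sequences in $\N^I$ that are eventually zero. Hua's formula (\cite{Hu}, or \S2.5 below) reads
\begin{equation}\label{E:hua}
R_Q(t^{-1},z)=\Exp\Big(\frac1{t-1}\sum_{\bd\neq0}A_\bd(t)z^\bd\Big).
\end{equation}
Replacing $t$ by $t^{-1}$ gives $R_Q(t,z)=P_Q(t,z)^{-1}$. So we have to show that
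\begin{equation}\label{E:goal}
\lambda_Q(q,z)\,R_Q(q,z)=1.
\end{equation}

\para{2.2.} The \emph{socle} of $x\in\Lambda_\bd$ is the graded subspace with components
$$\soc(x)_i=\bigcap_{h\in\Hb,\ h'=i}\ker x_h .$$
Let $\sigma(x)\in\N^I$ be its dimension. Since $x$ is nilpotent, $\sigma(x)=0$ only if $\bd=0$. For a function $f:\N^I\to\Q$ we use the notation
$$\int f(\sigma)=\sum_{\bd}\frac{q^{\langle\bd,\bd\rangle}z^\bd}{|G_\bd|}\sum_{x\in\Lambda_\bd}f(\sigma(x))\ \in\ \Q[[z_i]]_{i\in I}.$$
Let $\inj(\bs,\bn)$ be the number of graded injections of a space of dimension $\bs$ into a space of dimension $\bn$.

\begin{lem}\label{L:key}
For every $\bs\in\N^I$,
$$\int\inj(\bs,\sigma)=q^{\langle\bs,\bs\rangle}z^\bs\int q^{\bs\cdot\sigma}.$$
\end{lem}

\begin{proof}
On both sides $z^\bd$ can occur only if $\bd=\bs+\be$ with $\be\in\N^I$. Fix graded spaces $S$ and $V$ of dimensions $\bs$ and $\bd$. The sum $\sum_{x\in\Lambda_\bd}\inj(\bs,\sigma(x))$ is the number of pairs $(\iota,x)$, where $\iota:S\to V$ is a graded injection and $x\in\Lambda_\bd$ vanishes on $\iota(S)$. We count these pairs by choosing $\iota$ first.

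The group $G_\bd$ permutes the injections transitively, with stabilizer of order $q^{\bs\cdot\be}|G_\be|$. Fix one of them and write $V=S\oplus U$. A family $x$ vanishing on $S$ has the form
$$x_h=\begin{pmatrix}0&\xi_h\\0&y_h\end{pmatrix},\qquad \xi_h:U_{h'}\to S_{h''},\quad y_h:U_{h'}\to U_{h''}.$$
It is nilpotent if and only if $y$ is. By \eqref{E:mu}, it therefore lies in $\Lambda_\bd$ if and only if $y\in\Lambda_\be$ and, for each $i\in I$, the composite
$$U_i\xrightarrow{\ (\varepsilon(h)y_{h^*})_h\ }\bigoplus_{h\in\Hb,\ h''=i}U_{h'}\xrightarrow{\ (\xi_h)_h\ }S_i$$
is zero. As $h$ runs over the arrows ending at $i$, $h^*$ runs over those starting at $i$. So the first map has kernel $\soc(y)_i$, and its rank is $e_i-\sigma(y)_i$. For given $y$, the admissible $\xi$ thus form a vector space of dimension
$$\sum_{i}s_i\Big(\sum_{h\in\Hb,\ h''=i}e_{h'}-e_i+\sigma(y)_i\Big)=\bs\cdot\be-(\bs,\be)+\bs\cdot\sigma(y).$$
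It follows that
$$\sum_{x\in\Lambda_\bd}\inj(\bs,\sigma(x))=\frac{|G_\bd|}{|G_\be|}\,q^{-(\bs,\be)}\sum_{y\in\Lambda_\be}q^{\bs\cdot\sigma(y)}.$$
Multiply by $q^{\langle\bd,\bd\rangle}z^\bd/|G_\bd|$, use $\langle\bd,\bd\rangle=\langle\bs,\bs\rangle+(\bs,\be)+\langle\be,\be\rangle$, and sum over $\be$.
\end{proof}

\para{2.3.} We adopt the conventions $q^\infty=0$ and $0^0=1$. For $\bw\in(\N\cup\{\infty\})^I$ and $\bn,\bs\in\N^I$, put
$$q^{\bw\cdot\bn}=\prod_i(q^{w_i})^{n_i},\qquad \qb{\bw}{\bs}=\prod_i\prod_{j=0}^{s_i-1}\frac{1-q^{w_i}q^{-j}}{1-q^{j+1}}.$$
For $\bw\in\N^I$, the second expression is the number of graded subspaces of codimension $\bs$ in a space of dimension $\bw$. It equals $(q)_\bw/((q)_\bs(q)_{\bw-\bs})$ if $\bs\leq\bw$, and vanishes otherwise. For $\bw=\binf=(\infty,\dots,\infty)$ it equals $1/(q)_\bs$. In all cases
\begin{equation}\label{E:binom}
q^{\bw\cdot\bn}=\sum_{\bs\leq\bn}\qb{\bw}{\bs}\inj(\bs,\bn).
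\end{equation}
Indeed, for $\bw\in\N^I$ this sorts the graded maps from a space of dimension $\bw$ to one of dimension $\bn$ according to their kernels. For fixed $\bn$, both sides are polynomials in the quantities $q^{w_i}$. These polynomials agree on a product of infinite sets, so they also agree when some of the $q^{w_i}$ are $0$.

Now define
$$F_\bw=\int q^{\bw\cdot\sigma}.$$
Clearly $F_0=\lambda_Q(q,z)$. Also $F_{\binf}=1$, because only the zero module has zero socle. Applying $\int$ to \eqref{E:binom} with $\bn=\sigma$ and using Lemma~\ref{L:key}, we get
\begin{equation}\label{E:rec}
F_\bw=\sum_{\bs\in\N^I}\qb{\bw}{\bs}\,q^{\langle\bs,\bs\rangle}z^\bs\,F_\bs .
\end{equation}

\para{2.4.} Start from $\bw=\binf$ and apply \eqref{E:rec} $N$ times. The binomial coefficients telescope:
$$\qb{\binf}{\tau_1}\qb{\tau_1}{\tau_2}\cdots\qb{\tau_{N-1}}{\tau_N}=\frac1{(q)_{\tau_1-\tau_2}\cdots(q)_{\tau_{N-1}-\tau_N}(q)_{\tau_N}}$$
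if $\tau_1\geq\dots\geq\tau_N$, and the product is zero otherwise. Hence, with $\tau_{N+1}=0$,
$$1=F_{\binf}=\sum_{\tau_1\geq\cdots\geq\tau_N}F_{\tau_N}\prod_{k=1}^N\frac{q^{\langle\tau_k,\tau_k\rangle}z^{\tau_k}}{(q)_{\tau_k-\tau_{k+1}}}.$$
Both in this sum and in $R_Q$, the terms with $\tau_N\neq0$ only involve monomials of total degree at least $N$ in $z$. So $1$ and $F_0\,R_Q(q,z)$ agree in degrees less than $N$. As $N$ is arbitrary, this proves \eqref{E:goal} and Theorem~\ref{T:main}.\qed

\para{2.5.} Here is the standard proof of \eqref{E:hua}; compare \cite{Hu} and \cite[\S2.1]{BSV}. The coefficients on both sides are rational functions of $t$, so it is enough to compare them at each prime power $t=q$. Let $c_\bd$ be the number of pairs $(M,\theta)$, where $M$ is a representation of $Q$ on a fixed graded space $V$ of dimension $\bd$ and $\theta\in\End(M)$ is nilpotent. We compute $C=\sum_\bd c_\bd z^\bd/|G_\bd|$ in two ways.

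\smallskip
\noindent\textit{Choosing $\theta$ first.} The conjugacy class of $\theta$ is given by the dimension vectors $\tau_k=\dim(\ker\theta^k/\ker\theta^{k-1})$. The intertwiners between nilpotent Jordan blocks of sizes $a$ and $b$ form a space of dimension $\min(a,b)$. So the maps $V_i\to V_j$ commuting with $\theta$ form a space of dimension $\sum_k\tau_{k,i}\tau_{k,j}$, and there are $\prod_kq^{\tau_k\cdot\tau_k-\langle\tau_k,\tau_k\rangle}$ choices of $M$. The graded commutant of $\theta$ has $\prod_kq^{\tau_k\cdot\tau_k}$ elements, and its quotient by the radical is $\prod_{k,i}\Mat_{\tau_{k,i}-\tau_{k+1,i}}(\F_q)$. Since the proportion of units in $\Mat_n(\F_q)$ is $(q^{-1})_n$, the centralizer of $\theta$ in $G_\bd$ has order $\prod_kq^{\tau_k\cdot\tau_k}(q^{-1})_{\tau_k-\tau_{k+1}}$. Thus $C=R_Q(q^{-1},z)$.

\smallskip
\noindent\textit{Choosing $M$ first.} The isomorphism class of $M$ contributes $z^{\dim M}$ times the ratio of the number of nilpotents to the number of units in $\End(M)$. This ratio can be computed modulo the radical. Let $L$ run over the classes of indecomposables, and write $\End(L)/\rad\End(L)=\F_{q_L}$ with $q_L=q^{r_L}$. If $M=\bigoplus_LL^{n_L}$, then $\End(M)/\rad\End(M)=\prod_L\Mat_{n_L}(\F_{q_L})$. By the Fine--Herstein theorem \cite{FH}, the proportion of nilpotents in $\Mat_n(\F_q)$ is $q^{-n}$. The Krull--Schmidt theorem and Euler's identity $\sum_nu^n/(v)_n=\exp\sum_{l\geq1}u^l/(l(1-v^l))$ now give
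$$C=\prod_L\sum_{n\geq0}\frac{q_L^{-n}z^{n\dim L}}{(q_L^{-1})_n}=\exp\Big(\sum_L\sum_{l\geq1}\frac{z^{l\dim L}}{l\,(q^{lr_L}-1)}\Big).$$
By Galois descent (see \cite{K,Hu}), $L\otimes\overline{\F}_q$ is a direct sum of $r_L$ pairwise non-isomorphic indecomposables, whose classes form a Frobenius orbit. Each Frobenius orbit of indecomposables over $\overline{\F}_q$ arises from exactly one $L$. The same statement over $\F_{q^m}$ shows that $A_\bd(q^m)$ counts the classes of dimension $\bd$ fixed by the $m$th power of Frobenius. In other words, $A_\bd(q^m)$ is the sum of the $r_L$ over all $L$ with $r_L\mid m$ and $\dim L=r_L\bd$. Putting $m=lr_L$ above, we find
$$C=\exp\Big(\sum_{m\geq1}\sum_{\bd\neq0}\frac{A_\bd(q^m)\,z^{m\bd}}{m\,(q^m-1)}\Big),$$
which is the right side of \eqref{E:hua} at $t=q$.\qed

\section{Factorization of $\lambda_Q(q,z)$ and the socle}

\para{3.1.} The recursion also gives the count of strata in \cite[\S3]{S}. Let $J\subset I$, let $Q_J$ be the full subquiver on $J$, and let $\Lambda_{\bd;0}$ be the set of $x\in\Lambda_\bd$ with $\soc(x)_j=0$ for all $j\in J$. The duality $x_h\mapsto{}^tx_{h^*}$ identifies this set with the one used in \cite{S}, which consists of the modules generated by $\bigoplus_{i\notin J}V_i$.

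\begin{cor}
We have
$$\sum_\bd\frac{|\Lambda_{\bd;0}|}{|G_\bd|}\,q^{\langle\bd,\bd\rangle}z^\bd=\frac{\lambda_Q(q,z)}{\lambda_{Q_J}(q,z)}=\Exp\Big(\frac1{1-t^{-1}}\sum_{\supp\bd\not\subset J}A_\bd(t^{-1})z^\bd\Big)\Big|_{t=q}.$$
\end{cor}

\begin{proof}
Take $w_i=\infty$ for $i\in J$ and $w_i=0$ otherwise. The left side is then $F_\bw$. The coefficient $\qb{\bw}{\bs}$ equals $1/(q)_\bs$ if $\supp\bs\subset J$, and is zero otherwise. So the iteration of \S2.4, started at $\bw$, gives $F_\bw=\lambda_Q(q,z)R_{Q_J}(q,z)$. The first equality follows from \eqref{E:goal} for $Q_J$, and the second from Theorem~\ref{T:main} for $Q$ and $Q_J$.
\end{proof}

\end{document}
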